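\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\cp}{\overline\pi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Crit}{Crit}

\title{Compressed Subgroups Nearly Preserve Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a finitely generated subgroup of a free group $\F$, and let $\cp(H)$ be the least rank of a subgroup containing it. A uniformly random homomorphism from $\F$ to a finite group $G$ makes $H$ act on any transitive $G$-set $\Omega$. We show that the expected number of points fixed by $H$ is at most $|\Omega|^{1-\cp(H)}$ times the number of $G$-orbits on tuples of a fixed length. This exponent is optimal. For general actions, the exponent known before was $-1$. The proof combines lifts of Stallings graphs to random coverings, the quotients of these graphs, and principal partitions of submodular functions.

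We also prove a Hanna Neumann inequality for modules over free group algebras, over every field. Such an analogue was conjectured by Shomroni and Ta Shma. Our constant is $\rk H-\cp(H)+1$ in place of the classical $\rk H-1$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper bounds the probability that a random homomorphism from a free group to an arbitrary finite group sends a given subgroup into a point stabilizer. Let $\F$ be the free group on a set $X$ of $r$ letters, and let $H\ne1$ be a finitely generated subgroup. Let a finite group $G$ act transitively, on the right, on a set $\Omega$. For a uniformly random $\alpha\in\Hom(\F,G)$, put
\[
\Phi_H(\Omega)=\E\,\#\{\omega\in\Omega:\ \omega\,\alpha(h)=\omega\text{ for all }h\in H\}.
\]
When $H$ is a free factor, $\Phi_H(\Omega)=|\Omega|^{1-\rk H}$.

The action of $S_n$ on $[n]=\{1,\dots,n\}$ was analyzed by Puder and Parzanchevski. The \emph{primitivity rank} $\pi(H)$ is the least rank of a subgroup that contains $H$ but not as a free factor. It is $\infty$ if there is no such subgroup, and $\Crit(H)$ denotes the set of subgroups attaining it. By \cite[Theorem 1.8]{PP},
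\[
\Phi_H([n])=n^{1-\rk H}+|\Crit(H)|\,n^{1-\pi(H)}+O\big(n^{-\pi(H)}\big).
\]

\begin{defn}
The \emph{compressed rank} of $H$ is
\[
\cp(H)=\min\{\rk J: H\le J\le\F\}=\min\{\rk H,\pi(H)\}.
\]
Following \cite{DV}, $H$ is \emph{compressed} if $\cp(H)=\rk H$.
\end{defn}

In particular, for some integer $c_H\ge1$,
\begin{equation}\label{eq:PP}
\Phi_H([n])=(c_H+o(1))\,n^{1-\cp(H)}.
\end{equation}

For other actions less is known. Write $t_k(\Omega)$ for the number of $G$-orbits on $\Omega^k$, where throughout $k$ is the number of vertices in the Stallings core graph of $H$. Shomroni and Ta Shma \cite{ST} proved a conjecture of Reiter which, in our notation, gives
\[
\Phi_H(\Omega)\le t_k(\Omega)\,|\Omega|^{-1}\qquad\text{for non-cyclic }H.
\]
For symmetric groups acting on tuples, this is closely tied to the Hanna Neumann conjecture, proved by Friedman \cite{Fri} and Mineyev \cite{Min}. Shomroni and Ta Shma also express the decay rate for stable actions of simple groups of large rank through a stable compressed rank and its $q$-analogue. They suggest that each finite group action carries a version of the Hanna Neumann conjecture, and they conjecture an analogue over fields.

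This leaves two problems: to find the optimal exponent for arbitrary actions, and to prove the inequality over fields. Here we solve both. Let $\delta_k(\Omega)$ be the largest density $|O|/|\Omega|^k$ of a $G$-orbit $O\subseteq\Omega^k$ that is invariant under permuting the coordinates.

\begin{thm}\label{thm:main}
For every transitive action of a finite group,
\[
\delta_k(\Omega)\,|\Omega|^{1-\cp(H)}\ \le\ \Phi_H(\Omega)\ \le\ t_k(\Omega)\,|\Omega|^{1-\cp(H)}.
\]
\end{thm}

The two sides agree up to a constant for $S_n$ acting on $d$-subsets, for $\mathrm{GL}_n(q)$ acting on $d$-dimensional subspaces, and for $\mathrm{Sp}_{2n}(q)$ acting on totally isotropic $d$-dimensional subspaces, with $d,q$ fixed and $n\to\infty$. For the lower bound one takes the orbit of disjoint subsets, of independent subspaces, or of independent and mutually orthogonal subspaces. The factor $t_k$ cannot be dropped: if $G$ is abelian and $H\le[\F,\F]$, then $\Phi_H(\Omega)=|\Omega|$.

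The subgroup of $G$ may vary from word to word, and it may be replaced by a coset. This gives a characterization of compressed subgroups, parallel to the characterization of free factors in \cite{PP}.

\begin{thm}\label{thm:cosets}
Let $w_1,\dots,w_m\in\F$ be nontrivial reduced words. The following are equivalent:
\begin{enumerate}
\item The $w_i$ form a basis of a compressed subgroup. That is, no subgroup of rank less than $m$ contains them all.
\item For every finite group $G$, all subgroups $G_i\le G$ and all $g_i\in G$,
\[
\Pr\big[\alpha(w_i)\in G_ig_i\text{ for all }i\big]\le t\prod_{i=1}^m\frac{|G_i|}{|G|},
\]
where $t$ is the number of $G$-orbits on $\prod_i(G_i\backslash G)^{|w_i|+1}$.
\item For $G=S_n$, the probability that all the $\alpha(w_i)$ fix the point $1$ is $O(n^{-m})$.
\end{enumerate}
\end{thm}

The primitivity rank decides when the constant tends to one.

\begin{thm}\label{thm:strict}
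Assume $\pi(H)>\rk H$. If some $G$-orbit on $\Omega^k$ has density at least $1-\varepsilon$, where $\varepsilon<\frac12$, then
\[
\big|\,|\Omega|^{\rk H-1}\,\Phi_H(\Omega)-1\,\big|\le\big(t_k(\Omega)+2^{r+1}\big)\,\varepsilon^{1/k}.
\]
\end{thm}

Table~\ref{tab} summarizes Theorems \ref{thm:main} and \ref{thm:strict}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
$\pi(H)$ & Description of $H$ & $|\Omega|^{\rk H-1}\,\Phi_H(\Omega)$\\
\hline\hline
$\pi(H)<\rk H$ & not compressed & of order $|\Omega|^{\rk H-\pi(H)}$\\ \hline
$\pi(H)=\rk H$ & compressed & of order $1$\\ \hline
$\rk H<\pi(H)<\infty$ & e.g.\ $\langle[x_1,x_2]\rangle$ & tends to $1$\\ \hline
$\infty$ & free factor & equals $1$\\ \hline
\end{tabular}
\caption{Fixed points in any family of actions with $t_k$ bounded and with an orbit on $\Omega^k$ of density tending to $1$.}\label{tab}
\end{table}

As the bounds are not asymptotic, they also apply to exponentially large $G$-sets. Let $S_n$ act on the set $\mathcal C$ of colorings of $[n]$ with $q$ colors. For $f:\mathcal C^{m+1}\to\mathbb R_{\ge0}$ and $\sigma_1,\dots,\sigma_m\in S_n$, put
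\[
Z_f(\sigma_1,\dots,\sigma_m)=\sum_{c\in\mathcal C}f(c,c\sigma_1,\dots,c\sigma_m).
\]
The numbers of independent sets of a given size, of small cuts, and of proper colorings in the Schreier graph of the $\sigma_i$ all have this form.

\begin{cor}\label{cor:first}
Let $w_1,\dots,w_m$ be a basis of a compressed subgroup, and let $\ell=\sum_i(|w_i|+1)$. If $\sigma_1,\dots,\sigma_m\in S_n$ are independent and uniform, then
\[
\E\,Z_f\big(\alpha(w_1),\dots,\alpha(w_m)\big)\le(n+1)^{q^\ell}\;\E\,Z_f(\sigma_1,\dots,\sigma_m).
\]
\end{cor}

Thus any first moment bound of this form that holds with an exponential margin for random $2m$-regular graphs in the permutation model also holds for the graphs defined by the words $w_i$.

We turn to fields. Submodules of free modules over a free group algebra are free, so they have ranks.

\begin{thm}\label{thm:field}
Let $K$ be a field and let $H\le\F$ be finitely generated and non-cyclic. Let $M\le K[\F]^d$ be a finitely generated left submodule which lies in no submodule of rank less than $d$. Then
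\[
\rk_{K[H]}\big(M\cap K[H]^d\big)-d\ \le\ \big(\rk H-\cp(H)+1\big)(\rk M-d)\ \le\ (\rk H-1)(\rk M-d).
\]
\end{thm}

Taking $d=1$ and $M$ generated by the augmentation ideal of a subgroup $J\ne1$ recovers the Hanna Neumann inequality for $H\cap J$. This formulation of the analogue over fields is our own. Remark~\ref{rem:sharp} shows that its hypothesis on $M$ is needed, and Theorem~\ref{thm:betti} is a homological version which holds for all modules with no hypothesis.

Two further works are close to ours. Jaikin-Zapirain \cite{JZ24} proved that compressed subgroups are $L^2$-independent, and hence inert, as conjectured in \cite{DV}. This underlies the case of constant $1$ in Theorem~\ref{thm:field}, and it can be used to find the exponent for the standard actions of symmetric and general linear groups. His method is linear algebraic, whereas a general finite action has no linear structure. Our method gives short proofs of both of his statements along the way. Second, the use of Betti numbers of modules in Hanna Neumann problems goes back to \cite{JZ17}.

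\section{Overview of the proof}

In \cite{PP}, a fixed point of $\alpha(H)$ is viewed as a lift of the core graph $\G$ of $H$ to a random covering. Lifts are sorted by their images, which are quotients of $\G$, and a quotient $\Delta$ contributes about $n^{\chi(\Delta)}$. In this way the ranks occurring in a finite poset of quotients control the measure.

For a general action, lifts are sorted by $G$-orbits, and an orbit need not correspond to a quotient. Two subspaces, for example, can overlap without being equal. Our main point is that the same finite poset still controls the answer, because each orbit behaves like an \emph{average} of quotients. The steps are as follows.
\begin{itemize}
\item (Lemma~\ref{lem:L}) The expected number of lifts in an orbit is $e^{\chi(h)}$, where $h$ is a system of polymatroids on $\G$. This extends \cite[Lemma 6.4]{PP}. The passage to polymatroids is due to \cite{ST}.
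\item (Lemma~\ref{lem:principal}) A polymatroid determines a partition of its ground set at every scale $s>0$. These are the principal partitions of Narayanan \cite{Nar}. They extend the strength of a graph \cite{Cun} and are used for clustering random variables in \cite{Chan}.
\item (Theorem~\ref{thm:average}) At each scale, the partitions of the vertices and of the edges fit together into a quotient $\G_s$ of $\G$, and $\chi(h)$ is an integral of $\chi(\G_s)$. This is the new step.
\item (Lemma~\ref{lem:quot}) The compressed rank and the primitivity rank bound $\chi(\G_s)$.
\end{itemize}

Section~\ref{sec:core} treats quotients of core graphs, Section~\ref{sec:part} proves the averaging theorem, and Section~\ref{sec:cov} counts lifts. The results on finite groups are proved in Section~\ref{sec:proof}. In Section~\ref{sec:field} we apply the averaging theorem to modules and combine it with an ordering argument modelled on \cite{Min,Dic}. We end with open questions and a glossary.

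\section{Core graphs and their quotients}\label{sec:core}

An \emph{$X$-graph} $\G$ is a finite directed graph with edges labeled by $X$. We write $V$ for its vertex set, $E_x$ for the set of edges labeled $x$, and $\iota e,\tau e$ for the origin and terminus of an edge $e$. As usual, $\chi(\G)=|V|-\sum_x|E_x|$. If $\G$ is connected and has a basepoint, the closed paths at the basepoint spell a subgroup $\pi_1^X(\G)\le\F$. It is an image of $\pi_1(\G)$, so its rank is at most $1-\chi(\G)$.

The Schreier graph of $H$ has the cosets $Hu$ as vertices, with an $x$-edge from $Hu$ to $Hux$. The \emph{core graph} $\G_X(H)$ is the union of its reduced closed paths at the vertex $H$ \cite{Sta}. It satisfies $\pi_1^X(\G_X(H))=H$ and $\chi(\G_X(H))=1-\rk H$. It is \emph{folded}: the maps $\iota$ and $\tau$ are injective on each $E_x$.

For a partition $P$ of a finite set $A$, let $\|P\|=|A|-|P|$.

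\begin{defn}
A \emph{quotient} $\Delta$ of $\G$ is given by a partition $P^V$ of $V$ and partitions $P^x$ of the sets $E_x$, such that for every block $C$ of $P^x$, each of $\iota(C)$ and $\tau(C)$ lies in a single block of $P^V$. The blocks are the vertices and edges of $\Delta$.
\end{defn}

Unlike in \cite{PP}, quotients are not required to be folded. Clearly
\begin{equation}\label{eq:chi}
\chi(\Delta)-\chi(\G)=\sum_x\|P^x\|-\|P^V\|.
\end{equation}

\begin{lem}\label{lem:quot}
Let $\G$ be a connected pointed $X$-graph with $\pi_1^X(\G)=H$, and let $\Delta$ be a quotient of $\G$.
\begin{enumerate}
\item $\chi(\Delta)\le1-\cp(H)$.
\item If $\G=\G_X(H)$, $\pi(H)>\rk H$ and $\Delta\ne\G$, then $\chi(\Delta)\le\chi(\G)-1$.
\item Some $J\ge H$ of rank $\cp(H)$ has a core graph with at most $k$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
The group $J=\pi_1^X(\Delta)$ contains $H$ and has rank at most $1-\chi(\Delta)$. This gives (1).

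For (2), suppose $\chi(\Delta)\ge\chi(\G)$. Then $\rk J\le\rk H<\pi(H)$, so $H$ is a free factor of $J$, and therefore $J=H$. Send each vertex of $\Delta$ to the coset $Hu$, where $u$ is spelled by any path from the basepoint to that vertex. This is well defined. Its composition with $\G\to\Delta$ is the inclusion of the vertices of $\G$ in the Schreier graph. So $\G\to\Delta$ is injective on vertices, and also on edges since $\G$ is folded.

For (3), take $J'\ge H$ of rank $\cp(H)$. The image of $\G_X(H)$ in $\G_X(J')$ is the core graph of a free factor $J$ of $J'$ that contains $H$. By minimality, $\rk J=\cp(H)$.
\end{proof}

\section{Principal partitions}\label{sec:part}

A \emph{polymatroid} on a finite set $A$ is a real function $h$ on the subsets of $A$ which vanishes on $\emptyset$, is monotone, and is submodular:
\[
h(B)+h(C)\ge h(B\cup C)+h(B\cap C).
\]
We write $h(a)$ for $h(\{a\})$. For subsets $A_1,\dots,A_l$ put
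\[
T(A_1,\dots,A_l)=\sum_ih(A_i)-h\Big(\bigcup_iA_i\Big)\ \ge 0.
\]

\begin{lem}\label{lem:mono}
The quantity $T(A_1,\dots,A_l)$ is monotone in each $A_i$.
\end{lem}

\begin{proof}
Let $A_1\subseteq A_1'$ and $U=A_2\cup\dots\cup A_l$. Submodularity for $A_1'$ and $A_1\cup U$, together with monotonicity, gives $h(A_1')+h(A_1\cup U)\ge h(A_1'\cup U)+h(A_1)$. This is the claim.
\end{proof}

For $s>0$, define the \emph{cost} of a partition $P$ of $A$ to be $\sum_{B\in P}h(B)+s\|P\|$. Let $P_s$ be a partition of minimal cost, chosen with as few blocks as possible. The next lemma collects standard properties of these partitions; see \cite{Nar,Chan}.

\begin{lem}\label{lem:principal}
\begin{enumerate}
\item If $C_1,\dots,C_l$ partition a block of $P_s$, then $T(C_1,\dots,C_l)\ge s(l-1)$.
\item If $B_1,\dots,B_l$ are distinct blocks of $P_s$ and $l\ge2$, then $T(B_1,\dots,B_l)<s(l-1)$.
\item If $h(a)\le\lambda$ for all $a\in A$, then $\|P_s\|=0$ for $s>\lambda$.
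\item $\displaystyle\int_0^\infty\|P_s\|\,ds=\sum_{a\in A}h(a)-h(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Splitting a block as in (1) changes the cost by $T-s(l-1)$, which cannot be negative. Merging blocks as in (2) changes the cost by $s(l-1)-T$. This must be positive, since the new partition has fewer blocks.

Splitting a block of size $l$ into singletons gives $T\le\lambda(l-1)$. So (3) follows from (1).

The minimal cost $\mu(s)$ is a minimum of finitely many affine functions of $s$. Away from finitely many points, $\mu'(s)=\|P_s\|$. We have $\mu(0)=h(A)$ because $T\ge0$, and $\mu(s)=\sum_ah(a)$ for large $s$ by (3). This proves (4).
\end{proof}

The following is a variant of the polymatroids on core graphs introduced in \cite{ST}.

\begin{defn}\label{def:system}
A \emph{system} $h$ on an $X$-graph $\G$ consists of a polymatroid $h_V$ on $V$ and a polymatroid $h_x$ on each $E_x$, subject to one condition. For every $x\in X$ and each $\partial\in\{\iota,\tau\}$, there is a polymatroid $h'$ on $V\sqcup E_x$ which extends both $h_V$ and $h_x$ and satisfies
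\[
h'(\{e,\partial e\})=h'(\partial e)\qquad(e\in E_x).
\]
We put
\[
\chi(h)=h_V(V)-\sum_xh_x(E_x),\qquad
\chi_0(h)=\sum_{v\in V}h_V(v)-\sum_x\sum_{e\in E_x}h_x(e).
\]
The system has \emph{constant weight} $\lambda$ if every single vertex and every single edge has value $\lambda$.
\end{defn}

\begin{thm}\label{thm:average}
Let $h$ be a system on $\G$. For every $s>0$, the partitions $P^V_s$ and $P^x_s$ attached to $h_V$ and $h_x$ define a quotient $\G_s$ of $\G$, and
\[
\chi(h)-\chi_0(h)=\int_0^\infty\big(\chi(\G_s)-\chi(\G)\big)\,ds.
\]
If $h$ has constant weight $\lambda$, then $\chi(h)=\int_0^\lambda\chi(\G_s)\,ds$.
\end{thm}

\begin{proof}
Let $C$ be a block of $P_s^x$, let $\partial\in\{\iota,\tau\}$, and take $h'$ as in Definition~\ref{def:system}. Let $B_1,\dots,B_l$ be the blocks of $P_s^V$ that meet $\partial(C)$, and put $C_i=\{e\in C:\partial e\in B_i\}$.

By submodularity and monotonicity, adding an edge $e$ to a set that contains $\partial e$ does not change $h'$. Computing $T$ with respect to $h'$, we therefore get
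\[
T(B_1,\dots,B_l)=T(B_1\cup C_1,\dots,B_l\cup C_l)\ge T(C_1,\dots,C_l)\ge s(l-1).
\]
The two inequalities are Lemma~\ref{lem:mono} and Lemma~\ref{lem:principal}(1). By Lemma~\ref{lem:principal}(2), $l=1$. So the partitions define a quotient.

Integrating \eqref{eq:chi} over $s$ and using Lemma~\ref{lem:principal}(4) gives the first formula. In constant weight we have $\chi_0(h)=\lambda\chi(\G)$, and $\G_s=\G$ for $s>\lambda$ by Lemma~\ref{lem:principal}(3). This gives the second.
\end{proof}

Together with Lemma~\ref{lem:quot}(1), the theorem yields:

\begin{cor}\label{cor:sys}
Let $h$ be a system on a connected pointed $X$-graph $\G$ with $\pi_1^X(\G)=H$.
\begin{enumerate}
\item If $h$ has constant weight $\lambda$, then $\chi(h)\le\lambda\,(1-\cp(H))$.
\item If $\chi(\G)=1-\cp(H)$, then $\chi(h)\le\chi_0(h)$.
\end{enumerate}
\end{cor}

\begin{rem}
Part (2) gives an elementary proof of Jaikin-Zapirain's theorem that compressed subgroups are inert. Let $H$ be compressed and let $J\ne1$ be finitely generated. Let $Y$ be the largest subgraph of the fiber product $\G_X(H)\times\G_X(J)$ in which all degrees are at least $2$.

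For a set $A$ of vertices, or of $x$-edges, of $\G_X(H)$, let $h(A)$ count the vertices, or edges, of $\G_X(J)$ that are paired in $Y$ with some member of $A$. This is a system because $\G_X(J)$ is folded. Here $\chi_0(h)=\chi(Y)$ and $\chi(h)=\chi(Y')$, where $Y'$ is the image of $Y$ in $\G_X(J)$. Hence $\rk(H\cap J)-1\le-\chi(Y)\le-\chi(Y')\le\rk J-1$.
\end{rem}

\section{Random coverings with monodromy in $G$}\label{sec:cov}

A homomorphism $\alpha:\F\to G$ and a $G$-set $\Omega$ define a covering of the bouquet $\G_X(\F)$ with fiber $\Omega$. A lift of $\G$ to this covering assigns a point of $\Omega$ to every vertex. For Theorem~\ref{thm:cosets} we need to let the fiber vary over $\G$.

\begin{defn}
A \emph{diagram} on an $X$-graph $\G$ consists of transitive $G$-sets $\Omega_v$ and $\Omega_e$ for the vertices and edges, and two $G$-maps $\Omega_{\iota e}\to\Omega_e\leftarrow\Omega_{\tau e}$ for every edge. For $\omega\in\prod_v\Omega_v$, let $\omega_e^\iota$ and $\omega_e^\tau$ be the images of $\omega_{\iota e}$ and $\omega_{\tau e}$ under these two maps. We call $\omega$ a \emph{lift} if
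\[
\omega_e^\iota\,\alpha(x)=\omega_e^\tau\qquad\text{for all }x\in X\text{ and }e\in E_x.
\]
A $G$-orbit $O=\omega G$ in $\prod_v\Omega_v$ is \emph{admissible} if, for each $x$, the tuples $(\omega_e^\iota)_{e\in E_x}$ and $(\omega_e^\tau)_{e\in E_x}$ lie in one $G$-orbit. We denote that orbit by $O_x$.
\end{defn}

Let $L_O$ be the expected number of lifts that lie in $O$.

\begin{lem}\label{lem:L}
If $O$ is not admissible, then $L_O=0$. If it is admissible, there is a system $h$ on $\G$ with $h_V(V)=\log|O|$ such that
\[
L_O=\frac{|O|}{\prod_x|O_x|}=e^{\chi(h)},\qquad
e^{\chi_0(h)}=\frac{\prod_v|\Omega_v|}{\prod_e|\Omega_e|}.
\]
Its value on a single vertex or edge $c$ is $\log|\Omega_c|$.
\end{lem}

\begin{proof}
The elements $\alpha(x)$ are independent and uniform, and a uniform element of $G$ moves a tuple to a uniform point of its orbit. So each $\omega\in O$ is a lift with probability $\prod_x|O_x|^{-1}$ if $O$ is admissible, and with probability $0$ otherwise.

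Consider any finite family of points in $G$-sets, and let $G_A$ be the pointwise stabilizer of a subfamily $A$. The function $A\mapsto\log[G:G_A]$ is a polymatroid. Indeed, $G_A\cap G_B=G_{A\cup B}$ and $G_AG_B\subseteq G_{A\cap B}$, so $|G_A||G_B|\le|G_{A\cup B}||G_{A\cap B}|$.

Fix $\omega\in O$. Let $h_V$ be the polymatroid of the family $(\omega_v)_{v\in V}$, and let $h_x$ be that of $(\omega_e^\iota)_{e\in E_x}$. By admissibility, $h_x$ is also the polymatroid of $(\omega_e^\tau)_{e\in E_x}$. For $h'$ take the combined family of the $\omega_v$ and the $\omega_e^\partial$. It has the required property because the stabilizer of $\omega_{\partial e}$ fixes $\omega_e^\partial$. The formulas follow from the orbit-stabilizer theorem.
\end{proof}

For $S_n$ acting on $[n]$ and $\G$ a core graph, the admissible orbits are the folded quotients of $\G$, and $L_O$ is the ratio of falling factorials found in \cite[Lemma 6.4]{PP}.

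\section{The proofs of Theorems \ref{thm:main}--\ref{thm:strict}}\label{sec:proof}

In the \emph{constant diagram} all the $G$-sets are $\Omega$ and all the maps are the identity. On $\G=\G_X(H)$, its lifts are exactly the assignments $Hu\mapsto\omega\,\alpha(u)$ with $\omega$ fixed by $\alpha(H)$. Therefore
\begin{equation}\label{eq:sum}
\Phi_H(\Omega)=\sum_{O\subseteq\Omega^k}L_O,
\end{equation}
and the systems given by Lemma~\ref{lem:L} have constant weight $\lambda=\log|\Omega|$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:sys}(1), each of the $t_k(\Omega)$ terms of \eqref{eq:sum} is at most $|\Omega|^{1-\cp(H)}$.

For the lower bound, take $J$ as in Lemma~\ref{lem:quot}(3), and suppose its core graph has $k'\le k$ vertices. Project a symmetric orbit of density $\delta_k(\Omega)$ to $\Omega^{k'}$. The result is a symmetric orbit $O$ of density at least $\delta_k(\Omega)$. Since $\G_X(J)$ is folded, symmetry makes $O$ admissible for $\G_X(J)$. Using $|O_x|\le|\Omega|^{|E_x|}$, we get
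\[
\Phi_H(\Omega)\ge\Phi_J(\Omega)\ge L_O\ge\delta_k(\Omega)\,|\Omega|^{\chi(\G_X(J))}=\delta_k(\Omega)\,|\Omega|^{1-\cp(H)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cosets}]
Put $H=\langle w_1,\dots,w_m\rangle$.

$(1)\Rightarrow(2)$. Let $\G$ be the wedge of $m$ cycles spelling the $w_i$, with basepoint $o$. Then $\chi(\G)=1-m=1-\cp(H)$. Let $\Omega_i=G_i\backslash G$, and consider its points $a_i=G_i$ and $b_i=G_ig_i$. The event in question says that $a_i\,\alpha(w_i)=b_i$ for all $i$. Call its probability $p$.

Define a diagram as follows. Let $\Omega_o$ be the orbit of $(a_1,b_1,\dots,a_m,b_m)$. Attach $\Omega_i$ to all the edges and all the other vertices of the $i$-th cycle. At the start of this cycle, map $\Omega_o$ to $\Omega_i$ by the coordinate of $a_i$, and at its end by the coordinate of $b_i$. All other maps are the identity.

A point $(a_i',b_i')_i\in\Omega_o$ extends to a lift if and only if $a_i'\,\alpha(w_i)=b_i'$ for all $i$, and then it extends uniquely. The law of $\alpha$ is invariant under conjugation, so this has probability $p$ for every point of $\Omega_o$. Hence $\sum_OL_O=p\,|\Omega_o|$.

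There are at most $t$ orbits $O$. By Lemma~\ref{lem:L} and Corollary~\ref{cor:sys}(2), each admissible one satisfies
\[
L_O=e^{\chi(h)}\le e^{\chi_0(h)}=\frac{|\Omega_o|}{\prod_i|\Omega_i|}.
\]
This proves (2).

$(2)\Rightarrow(3)$. When each $G_i$ is the stabilizer of $1$ in $S_n$, the number $t$ is bounded independently of $n$.

$(3)\Rightarrow(1)$. Statement (3) says that $\Phi_H([n])=O(n^{1-m})$. By \eqref{eq:PP}, $\cp(H)\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Let $\G=\G_X(H)$ and let $O^*$ be the large orbit. Its projections to $\Omega^{E_x}$ through $\iota$ and through $\tau$ are orbits of density at least $1-\varepsilon>\frac12$, so they coincide. Thus $O^*$ is admissible, and
\[
1-\varepsilon\le|\Omega|^{-\chi(\G)}L_{O^*}\le(1-\varepsilon)^{-r}\le1+2^{r+1}\varepsilon.
\]

Any other admissible orbit $O$ has density at most $\varepsilon$. Let $h$ be its system, and let $\theta$ be the measure of the set $\{s:\G_s\ne\G\}$. By Lemma~\ref{lem:principal}(4),
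\[
\log\frac1\varepsilon\le k\log|\Omega|-\log|O|=\int_0^\infty\|P_s^V\|\,ds\le k\theta.
\]
By Theorem~\ref{thm:average} and Lemma~\ref{lem:quot}(2), $\chi(h)-\chi_0(h)\le-\theta$. Hence $|\Omega|^{-\chi(\G)}L_O\le\varepsilon^{1/k}$. Summing over the orbits in \eqref{eq:sum} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:first}]
Fix colorings $c,c_1,\dots,c_m$. The set $\{\sigma:c\sigma=c_i\}$ is empty or a right coset of the stabilizer of $c$. The orbit of an $\ell$-tuple of colorings is determined by the sizes of its $q^\ell$ joint color classes, so $t\le(n+1)^{q^\ell}$. Apply Theorem~\ref{thm:cosets}(2), multiply by $f(c,c_1,\dots,c_m)$, and sum.
\end{proof}

\section{The Hanna Neumann inequality over fields}\label{sec:field}

Fix a field $K$ and a bi-invariant total order on $\F$, and put $R=K[\F]$. Let $\D\supseteq R$ be the Malcev--Neumann division ring, consisting of the series $\sum_ga_gg$ with well-ordered support. We use two classical facts.
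\begin{itemize}
\item[(A)] For $H\le\F$, every submodule of a free $K[H]$-module is free, and its rank is the least size of a generating set. The augmentation ideal $I_H$ has rank $\rk H$. See \cite{Coh}.
\item[(B)] An $a\times b$ matrix over $R$ that has rank $\rho$ over $\D$ is the product of an $a\times\rho$ matrix and a $\rho\times b$ matrix over $R$. Indeed, by \cite{Lew} $\D$ contains the universal field of fractions of $R$, over which the rank is the inner rank \cite{Coh}.
\end{itemize}

For a left $K[H]$-module $Q$, put
\[
\beta_H(Q)=\dim_\D\Tor_1^{K[H]}(\D,Q).
\]
By (A), $\Tor_2$ vanishes, so $\beta_H$ is monotone under inclusion of modules. For $N\le K[H]^d$, the group $\Tor_1^{K[H]}(\D,K[H]^d/N)$ is the kernel of the map $\D\otimes_{K[H]}N\to\D^d$. Therefore
\begin{equation}\label{eq:rank}
\rk N-d\le\beta_H\big(K[H]^d/N\big),\quad\text{with equality if this map is onto.}
\end{equation}

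\begin{thm}\label{thm:betti}
For every nontrivial finitely generated $H\le\F$ and every left $R$-module $Q$,
\[
\beta_H(Q)\le\big(\rk H-\cp(H)+1\big)\,\beta_\F(Q).
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:field}, given Theorem~\ref{thm:betti}]
Let $Q=R^d/M$. By (B) and the hypothesis, the matrix of the inclusion $M\le R^d$ has rank $d$ over $\D$. So $\beta_\F(Q)=\rk M-d$ by \eqref{eq:rank}. For $N=M\cap K[H]^d$, the module $K[H]^d/N$ embeds in $Q$, and hence $\rk N-d\le\beta_H(Q)$. Now apply Theorem~\ref{thm:betti}. The second inequality holds because a non-cyclic $H$ has $\cp(H)\ge2$.
\end{proof}

For the permutation module $Q=K[\F/J]$, with $J\ne1$ finitely generated, Theorem~\ref{thm:betti} reads
\[
\sum_{HgJ}\max\{0,\ \rk(H\cap gJg^{-1})-1\}\le\big(\rk H-\cp(H)+1\big)(\rk J-1).
\]
For non-cyclic $H$, this contains both the strengthened Hanna Neumann inequality \cite{Fri,Min} and the inertia theorem \cite{JZ24}.

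\subsection{Cycles on the core graph}

Let $\G=\G_X(H)$, with edge set $E$. The groups $\Tor_*^{K[H]}(\D,Q)$ are the homology groups of $\G$ with local coefficients in $\D\otimes_KQ$. Explicitly, $\Tor_1$ is the kernel $Z_H(Q)$ of the $\D$-linear map
\[
\mathsf d:(\D\otimes Q)^E\to(\D\otimes Q)^V,\qquad
\mathsf d\big((f\otimes q)e\big)=(fx\otimes x^{-1}q)\,\tau e-(f\otimes q)\,\iota e\quad(e\in E_x).
\]
Summing over the edges with each label gives a map $p:Z_H(Q)\to Z_\F(Q)$. Let $W(Q)$ be its kernel. Then
\begin{equation}\label{eq:split}
\beta_H(Q)\le\dim_\D W(Q)+\beta_\F(Q).
\end{equation}

\begin{lem}\label{lem:fixed}
If $U\le Q$ is a finite-dimensional subspace fixed pointwise by $H$, then
\[
\beta_\F(Q)\ge(\cp(H)-1)\dim U.
\]
\end{lem}

\begin{proof}
For a vertex $v=Hu$ of $\G$, put $U_v=u^{-1}U$. Then $U_{\tau e}=x^{-1}U_{\iota e}$ for $e\in E_x$. So the formulas
\[
h_V(A)=\dim\sum_{v\in A}U_v,\qquad
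h_x(A)=\dim\sum_{e\in A}U_{\iota e}=\dim\sum_{e\in A}U_{\tau e}
\]
define a system of constant weight $\dim U$.

Let $A_x=\sum_{e\in E_x}U_{\iota e}$. The boundary map of the bouquet sends $\bigoplus_x\D\otimes A_x$ into $\D\otimes\sum_vU_v$. Its kernel therefore has dimension at least $-\chi(h)$, and Corollary~\ref{cor:sys}(1) applies.
\end{proof}

The next lemma, in which $K$ is the trivial module, is a form of the $L^2$-independence theorem of \cite{JZ24}.

\begin{lem}\label{lem:W}
$\dim_\D W(K)\le\rk H-\cp(H)$.
\end{lem}

\begin{proof}
We have $Z_H(K)=\ker(\D\otimes_{K[H]}I_H\to\D)$, and likewise for $\F$. So $W(K)$ is the kernel of
\[
\D\otimes_{K[H]}I_H\to\D\otimes_RI_\F.
\]
Let $\rho$ be the rank of this map, so that $\dim W(K)=\rk H-\rho$. By (B), there is a left ideal $I$ generated by $\rho$ elements with $I_H\subseteq I\subseteq I_\F$.

As $I\ne0$, equality holds in \eqref{eq:rank}, and $\beta_\F(R/I)\le\rho-1$. On the other hand, $1+I$ is a nonzero $H$-fixed vector of $R/I$. Lemma~\ref{lem:fixed} gives $\rho\ge\cp(H)$.
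\end{proof}

\subsection{Leading terms}

It remains to compare $W(Q)$ with $W(K)$. We adapt to modules the order-essential edges of Mineyev and Dicks \cite{Min,Dic}.

Order $X$, and order $E$ so that edges with smaller labels come first. Order $\F\times E$ lexicographically. An element $z\in(\D\otimes Q)^E$ is a function $\F\times E\to Q$ with well-ordered support whose values span a finite-dimensional space. For a $\D$-subspace $W\le(\D\otimes Q)^E$, define the $K$-spaces
\[
\Lambda_e(W)=\{z(1,e):\ z\in W\text{ vanishes before }(1,e)\}\le Q.
\]
The same definition applies to the bouquet, whose edge set is $X$.

\begin{lem}\label{lem:lead}
$\dim_\D W=\sum_e\dim_K\Lambda_e(W)$.
\end{lem}

\begin{proof}
Call $z$ \emph{normalized} if $z(g,\cdot)=0$ for all $g<1$. Let $W_1\le Q^E$ be the space of vectors $z(1,\cdot)$ with $z\in W$ normalized. Filtering by the first nonzero coordinate shows that $\dim W_1=\sum_e\dim\Lambda_e(W)$.

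Suppose $z_i\in W$ are normalized and the $z_i(1,\cdot)$ are independent over $K$. Let $f_i\in\D$ be not all zero, and let $g$ be the least element of their supports. The coefficient of $g$ in $\sum f_iz_i$ is $\sum f_i(g)z_i(1,\cdot)\ne0$. Hence $\dim W\ge\dim W_1$.

Conversely, suppose $\dim W_1=l<\infty$, and choose a linear map $Q^E\to K^l$ that is injective on $W_1$. Every nonzero $z\in W$ has a translate $gz$ which is normalized and has nonzero coefficient at $1$. So the induced map $W\to\D^l$ is injective.
\end{proof}

\begin{lem}\label{lem:compare}
Let $e\in E_x$. Then $\Lambda_e(W(Q))\subseteq\Lambda_x(Z_\F(Q))$. Moreover, if $\Lambda_e(W(Q))\ne0$, then $\Lambda_e(W(K))\ne0$.
\end{lem}

\begin{proof}
Let $\widetilde\G$ be the graph with vertex set $\F\times V$ which has, for each $g\in\F$ and $e'\in E_y$, an edge $(g,e')$ from $(g,\iota e')$ to $(gy,\tau e')$. Since $\G$ is folded, the projection of $\widetilde\G$ to the Cayley tree of $\F$ is locally injective. It is therefore injective on each component.

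For a chain $z$, put $\tilde z(g,e')=g\cdot z(g,e')$. The equation $\mathsf dz=0$ says that $\tilde z$ is a $Q$-valued flow on $\widetilde\G$: at each vertex, the incoming and outgoing values have the same sum. The equation $pz=0$ says that $\sum_{e'\in E_y}\tilde z(g,e')=0$ for all $g$ and $y$.

Now let $z\in W(Q)$ vanish before $(1,e)$, and suppose $z(1,e)=q\ne0$. Restrict $z$ to the component of $\widetilde\G$ that contains $(1,e)$. The restriction $z'$ still gives a flow, so $z'\in Z_H(Q)$. By our choice of order on $E$, the cycle $pz'\in Z_\F(Q)$ vanishes before $(1,x)$. Its value at $(1,x)$ is $q$, because the component embeds in the tree. This proves the first statement.

For the second, choose a linear functional $\phi:Q\to K$ with $\phi(q)\ne0$. Then $\phi\circ\tilde z$ is a $K$-valued flow with well-ordered support, and it is killed by $p$. So it lies in $W(K)$, and its first nonzero value is at $(1,e)$.
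\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
By Lemmas \ref{lem:W}, \ref{lem:lead} and \ref{lem:compare}, at most $\rk H-\cp(H)$ edges $e$ have $\Lambda_e(W(Q))\ne0$. By Lemmas \ref{lem:lead} and \ref{lem:compare}, each of these spaces has dimension at most $\beta_\F(Q)$. Hence
\[
\dim_\D W(Q)\le(\rk H-\cp(H))\,\beta_\F(Q),
\]
and \eqref{eq:split} gives the theorem.
\end{proof}

\begin{rem}\label{rem:sharp}
The constant in Theorem~\ref{thm:field} is attained for all values $2\le\cp(H)\le\rk H$. Let $H_0$ have index $i$ in $J=\langle x_1,x_2\rangle$, and put $H=H_0*\langle x_3,\dots,x_r\rangle$ and $M=RI_J$. Then $\rk H=i+r-1$, and $\cp(H)=r$ by abelianization. Both sides of the first inequality equal $i$.

The hypothesis on $M$ cannot be relaxed to the requirement that $M$ and $M\cap K[H]^d$ lie in no proper direct summand. Let $r=2$, let $H$ have index $2$ with basis $a,b,c$, and put
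\[
M=I_\F\oplus R\cdot(a-1,b-1)\le R^3.
\]
Then $\rk M=3$, while $M\cap K[H]^3=I_H\oplus K[H]\cdot(a-1,b-1)$ has rank $4$. So the inequality fails. Yet neither module lies in a proper summand. Indeed, neither quotient has a nonzero homomorphism to its ring, since $(a-1)u+(b-1)v=0$ forces $u=v=0$.
\end{rem}

\section{Open questions}

\begin{itemize}
\item Theorem~\ref{thm:main} says little when $t_k(\Omega)$ is a large power of $|\Omega|$, as happens for $\mathrm{GL}_n(q)$ acting on subspaces of dimension $n/2$. Is the exponent still $1-\cp(H)$ there?
\item Corollary~\ref{cor:sys}(2) is an inertia theorem for all systems, whereas we prove the full Hanna Neumann inequality only for modules. Does Theorem~\ref{thm:betti} have a counterpart for arbitrary diagrams of $G$-sets?
\item Can the polynomial factor in Corollary~\ref{cor:first} be replaced by a constant?
\end{itemize}

\section*{Glossary}

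\begin{center}
\begin{tabular}{|c|l|l|}
\hline
 & Meaning & Reference\\ \hline
$\pi(H),\ \cp(H)$ & primitivity rank, compressed rank & Section 1\\ \hline
$\Phi_H(\Omega)$ & expected number of points fixed by $\alpha(H)$ & Section 1\\ \hline
$t_k,\ \delta_k$ & number of orbits on $\Omega^k$, largest symmetric density & Section 1\\ \hline
$\|P\|$ & number of elements minus number of blocks & Section \ref{sec:core}\\ \hline
$\chi(h),\ \chi_0(h)$ & the two Euler characteristics of a system & Definition \ref{def:system}\\ \hline
$\G_s$ & the quotient at scale $s$ & Theorem \ref{thm:average}\\ \hline
$L_O$ & expected number of lifts in the orbit $O$ & Lemma \ref{lem:L}\\ \hline
$\beta_H(Q)$ & $\dim_\D\Tor_1^{K[H]}(\D,Q)$ & Section \ref{sec:field}\\ \hline
\end{tabular}
\end{center}

\end{document}
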